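\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\title[Non-reconstructible trees from parity]{A short construction of non-reconstructible locally finite trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is \emph{reconstructible} if it is determined up to isomorphism by its vertex-deleted subgraphs, counted with multiplicity. Bowler, Erde, Heinig, Lehner and Pitz refuted the Harary-Schwenk-Scott Conjecture by finding two trees of maximum degree three with the same vertex-deleted subgraphs, neither of which embeds in the other.

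We give a short, self-contained proof of their theorem. Their back-and-forth recursion is replaced by a seven-vertex gadget and one system of linear equations. Our trees also have the same edge-deleted subgraphs.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{cards} of a graph $G$ are the graphs $G-v$ with $v\in V(G)$. Graphs $G$ and $H$ are called \emph{hypomorphic} if their cards can be matched up, that is, if some bijection $\varphi\colon V(G)\to V(H)$ satisfies $G-v\cong H-\varphi(v)$ for all $v$. If this forces $H\cong G$, then $G$ is \emph{reconstructible}. Deleting edges instead of vertices gives the notion of \emph{edge-hypomorphic} graphs.

Kelly and Ulam conjectured that finite graphs of order at least three are reconstructible, and Kelly \cite{K57} proved this for trees. For infinite graphs there are counterexamples \cite{F69}, including trees with infinite degrees \cite{FGH72} and locally finite forests \cite{HSS72}. These left room for the following conjecture.

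\begin{conj}[Harary, Schwenk and Scott \cite{HSS72}]
A graph hypomorphic to a locally finite tree is isomorphic to that tree.
\end{conj}

By work of Bondy and Hemminger \cite{BH74}, Thomassen \cite{T78} and Andreae \cite{A81}, this holds for infinite trees with at most countably many ends. In general it fails, as Bowler, Erde, Heinig, Lehner and Pitz showed in 2016.

\begin{theorem}[\cite{BEHLP17}]\label{t:main}
There exist hypomorphic infinite trees $T$ and $S$, both of maximum degree three, such that $T$ does not embed in $S$ and $S$ does not embed in $T$.
\end{theorem}

This also settled problems of Nash-Williams and of Halin recorded in \cite{NW91}. The proof in \cite{BEHLP17} is a back-and-forth recursion which finds a partner for one vertex at a time. Each step involves an infinite closure process and has to maintain fourteen conditions. The same authors later extended the method to graphs with one end or countably many ends \cite{BEHLP18}. We know of no other proof.

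In this paper we prove Theorem~\ref{t:main} without such a recursion, and without using any result of \cite{BEHLP17}. Both trees are obtained from a fixed subdivision of the cubic tree by replacing every edge with a tree on seven vertices.

Several ingredients have precedents. As in \cite{BEHLP17}, common cards come from moving one endpoint of an edge, and embeddings are controlled by the lengths of paths. Graphs whose isomorphism type records only the parity of a number of local twists are familiar from Cai, F\"urer and Immerman \cite{CFI92}. Ivanov \cite{I26} used the division of the labelled four-vertex paths into even and odd ones, in a different gadget, to build finite graphs with many common cards. The path reversals in Section~\ref{s:links} are P\'osa rotations \cite{P76}. Finally, solving our equations amounts to two standard facts: cocycles of a free group can be prescribed on a basis, and cocycles with values in a coinduced module are coboundaries \cite{B82}. We prove the case we need directly.

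Section~\ref{s:sketch} outlines the argument and Section~\ref{s:links} introduces the gadget. Theorem~\ref{t:main} is proved in Section~\ref{s:construction}. In Section~\ref{s:edges} we observe that our trees, like those of \cite{BEHLP17}, are edge-hypomorphic.

An \emph{embedding} is an injective map on vertices which sends edges to edges. Note that an embedding between trees preserves distances.

\section{Sketch of the argument}\label{s:sketch}

We define twelve small trees, called \emph{links}, six of them even and six odd. Their key property is that deleting any one vertex hides the parity: what remains could equally have come from a link of the other parity.

We then replace each edge of a subdivided cubic tree by a link. Suppose that the links can be chosen so that exchanging finitely many of them always gives one of two trees, $T$ or $S$, according as the total change of parity is even or odd. Then every card of $T$ is a card of $S$, and vice versa.

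To find such a choice, we use a free group of infinite rank acting on the subdivided tree. Only countably many isomorphisms are needed, and we assign a separate generator to each. The resulting constraints on the links form a forest, so they can all be met at once.

Lastly, the subdivision is chosen so that every embedding between trees of this kind comes from a fixed countable group. A parity count shows that no element of this group takes $T$ to $S$.

\section{Links and their parity}\label{s:links}

There are twelve paths with vertex set $\{1,2,3,4\}$. Call such a path $pqrs$ \emph{even} or \emph{odd} according to the parity of the permutation $(p,q,r,s)$. This is well defined, since reversing four symbols takes two transpositions. There are six paths of each parity.

\begin{defn}[Link]
For a path $P$ on $\{1,2,3,4\}$, the \emph{link} $L(P)$ is the tree obtained from $P$ by adding three leaves $1',2',3'$, where $i'$ is joined to $i$. Its \emph{terminals} are $1'$ and $2'$, and its \emph{parity} is that of $P$.
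\end{defn}

Every link has seven vertices and maximum degree three, and its terminals are at distance $3$, $4$ or $5$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85, every node/.style={font=\small}]
\foreach \sh/\pa/\pb/\pc/\pd in {0/0/3/1/2, 4.8/0/2/1/3, 9.6/2/3/1/0}{
\begin{scope}[xshift=\sh cm]
\draw (0,0)--(3,0) (\pa,0)--(\pa,1) (\pb,0)--(\pb,1) (\pc,0)--(\pc,1);
\fill (\pa,0) circle (2pt) node[below=2pt] {$1$};
\fill (\pb,0) circle (2pt) node[below=2pt] {$2$};
\fill (\pc,0) circle (2pt) node[below=2pt] {$3$};
\fill (\pd,0) circle (2pt) node[below=2pt] {$4$};
\fill (\pc,1) circle (2pt) node[above=2pt] {$3'$};
\draw[fill=white] (\pa,1) circle (3pt) node[above=2pt] {$1'$};
\draw[fill=white] (\pb,1) circle (3pt) node[above=2pt] {$2'$};
\end{scope}}
\end{tikzpicture}
\caption{An even link and two odd links, with white terminals. Deleting $3$ makes the first equal to the second. Deleting $1'$ makes the first isomorphic to the third.}
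\end{figure}

\begin{lemma}\label{l:distinct}
If some isomorphism $L(P)\to L(Q)$ fixes both terminals, then $P=Q$.
\end{lemma}

\begin{proof}
The isomorphism fixes $1$ and $2$. In every link the vertices adjacent to a leaf are exactly $1$, $2$ and $3$, so it fixes $3$ as well. If it swaps the remaining vertices $3'$ and $4$, then both are leaves at $3$, and we may swap them back by an automorphism. Hence the identity is an isomorphism, and $P=Q$.
\end{proof}

\begin{lemma}\label{l:flip}
For every vertex $v$ of a link $L(P)$ there are a link $L(Q)$ of the opposite parity and an isomorphism $L(P)-v\to L(Q)-v$ which fixes each terminal other than $v$.
\end{lemma}

\begin{proof}
Write $P=pqrs$. Reading $P$ backwards if necessary, we may assume that $v\in\{p,q,1',2',3'\}$.
\begin{itemize}
\item If $v=p$, take $Q=psrq$ and the identity map.
\item If $v=q$, take $Q=pqsr$ and the identity map.
\item If $v=i'$, obtain $Q$ from $P$ by swapping $i$ and $4$, and take the map which swaps $i$ and $4$ and fixes all other vertices.
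\end{itemize}
In each case $Q$ differs from $P$ by one transposition.
\end{proof}

From now on we index the links as $L_j$ with $j\in\Z_{12}$, in such a way that $L_j$ has the parity of $j$.

\section{The construction}\label{s:construction}

\subsection{Trees built from links}

Let
\[
\Gamma=\langle s_1,s_2,s_3 \mid s_1^2=s_2^2=s_3^2=1\rangle .
\]
Its Cayley graph $C$ is the cubic tree on the vertex set $\Gamma$ in which $x$ is joined to $xs_i$ by an edge of \emph{colour} $i$. We call the vertices of $C$ \emph{nodes}. Let $X$ be obtained from $C$ by subdividing each edge of colour $i$ into a path of length $2^i$, and direct the edges of each such path towards its midpoint. Write $E=E(X)$.

Left multiplication gives an action of $\Gamma$ on $X$ which preserves directions. The action on $E$ is free, because an element fixing an edge also fixes the unique node nearest to that edge.

\begin{defn}[Tree of a labelling]
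A \emph{labelling} is a map $c\colon E\to\Z_{12}$. The tree $T(c)$ is obtained from $X$ by replacing each edge $e$ with a copy of $L_{c(e)}$, identifying $1'$ with the tail of $e$ and $2'$ with its head.
\end{defn}

Since the terminals of a link are leaves of it, $T(c)$ is a countably infinite tree of maximum degree three. We add labellings pointwise, and let $\Gamma$ act on them by $(gc)(ge)=c(e)$. Each $g\in\Gamma$ then induces an isomorphism $T(c)\to T(gc)$.

\subsection{Every embedding comes from the group}

\begin{prop}\label{p:rigid}
If $T(c)$ embeds in $T(d)$, then $d=gc$ for some $g\in\Gamma$.
\end{prop}

\begin{proof}
Let $f$ be an embedding. In either tree, the nodes are exactly the vertices at which three otherwise disjoint rays start. So $f$ maps nodes to nodes.

For an edge $xy$ of $C$ of colour $i$, let $R_{xy}$ be the path in $C$ from $f(x)$ to $f(y)$. The distance from $x$ to $y$ in $T(c)$ is at most $5\cdot 2^i<6\cdot 2^i$, while each edge of $R_{xy}$ of colour $j$ contributes at least $3\cdot 2^j$ to the distance from $f(x)$ to $f(y)$ in $T(d)$. Hence
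\begin{equation}\label{e:short}
R_{xy}\text{ has no edge of colour greater than $i$, and at most one of colour $i$.}
\end{equation}
As $f$ is injective, the three paths $R_{xy}$ with a given $x$ start with different edges, and so with different colours. Applying \eqref{e:short} for $i=1,2,3$ in turn shows that each $R_{xy}$ starts with the colour of $xy$. By symmetry it also ends with this colour, so by \eqref{e:short} it is a single edge. Thus $f(xs_i)=f(x)s_i$ for all nodes $x$ and all $i$, which means that $f$ acts on the nodes as left multiplication by some $g\in\Gamma$. Replacing $c$ by $gc$, we may assume that $f$ fixes every node, and must show that $c=d$.

Given an edge $xy$ of $C$, let $A\subseteq T(c)$ and $B\subseteq T(d)$ be the unions of the links between $x$ and $y$. Then $A-\{x,y\}$ is the unique component of $T(c)-V(C)$ adjacent to both $x$ and $y$, and likewise for $B$. So $f(A)\subseteq B$. Since $A$ and $B$ are finite trees of equal order, $f$ maps $A$ isomorphically onto $B$.

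As $z$ moves along the interior of the $x$--$y$ path in $A$, the order of the component of $A-z$ containing $x$ strictly increases, and it equals $6j$ when $z$ is the $j$th vertex of $X$ after $x$. The same holds in $B$. Therefore $f$ fixes the vertices of $X$ in $A$, and so maps each link of $A$ isomorphically onto the corresponding link of $B$, fixing its terminals. Lemma~\ref{l:distinct} now gives $c=d$.
\end{proof}

\subsection{Choosing the labelling}

A \emph{change} is a labelling with finite support. It is \emph{even} or \emph{odd} according to the parity of the sum of its values.

\begin{prop}\label{p:labelling}
There is a labelling $c$ with the following properties.
\begin{enumerate}[label={\upshape(\roman*)}]
\item\label{i:same} For any two changes $\sigma,\tau$ of the same parity, some $h\in\Gamma$ of infinite order satisfies $h(c+\sigma)=c+\tau$.
\item\label{i:odd} There is no $g\in\Gamma$ for which $gc-c$ is an odd change.
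\end{enumerate}
\end{prop}

\begin{proof}
Let $D=\langle s_1,s_2\rangle$, and let $F$ be the kernel of the homomorphism $\Gamma\to D$ which fixes $s_1$ and $s_2$ and sends $s_3$ to $s_2$. Then $\Gamma=DF$ and $D\cap F=\{1\}$.

The group $F$ is free of countably infinite rank. Indeed, the elements of even length in $\Gamma$ form a subgroup containing $F$. It is generated by $a=s_1s_2$ and $b=s_2s_3$, and freely so, since no letter $s_1$ or $s_3$ cancels when a reduced word in $a,b$ is written out. Our homomorphism fixes $a$ and kills $b$, so $F$ consists of the words with exponent sum zero in $a$. It therefore has the basis $\{a^nba^{-n}\colon n\in\Z\}$.

The pairs $(\sigma,\tau)$ of changes of the same parity also form a countably infinite set, so we may index this basis bijectively as $(h_{\sigma,\tau})$. To obtain \ref{i:same}, it suffices to solve the equations
\begin{equation}\label{e:system}
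c(he)+\tau(he)=c(e)+\sigma(e)\qquad\text{for all $h=h_{\sigma,\tau}$ and all $e\in E$.}
\end{equation}
Form a graph on the vertex set $E$ with one edge, from $e$ to $he$, for each equation. As $F$ acts freely on $E$, each component is a copy of the Cayley graph of $F$ with respect to a basis, and hence is a tree. Each equation determines either of its two unknowns from the other. So we may prescribe $c$ arbitrarily at one element of each $F$-orbit, and extend it along these trees to a solution of \eqref{e:system}.

Fix $e_0\in E$. Since $\Gamma$ acts freely and $D\cap F=\{1\}$, the edges $ke_0$ with $k\in D$ lie in distinct $F$-orbits. We can therefore choose a solution $c$ such that, for $k\in D$,
\[
c(ke_0)=\begin{cases}1&\text{if $k=a^{n^2}$ for some $n\in\N$,}\\ 0&\text{otherwise.}\end{cases}
\]
Then $kc-c$ has infinite support for every $k\in D\setminus\{1\}$. Indeed, $kc$ takes the value $1$ at every edge $ka^{n^2}e_0$, whereas $c$ vanishes there for all large $n$: either $k$ is not a power of $a$, or $k=a^m$ with $m\neq0$, in which case $n^2+m$ is not a square for large $n$.

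It remains to check \ref{i:odd}. The even changes form a $\Gamma$-invariant additive group, and
\begin{equation}\label{e:cocycle}
khc-c=k(hc-c)+(kc-c)\qquad\text{for all $k,h\in\Gamma$.}
\end{equation}
Hence the elements $h$ for which $hc-c$ is an even change form a subgroup of $\Gamma$. It contains each $h=h_{\sigma,\tau}$, as then $hc-c=\tau-h\sigma$, and so it contains $F$. Any $g\notin F$ can be written as $kh$ with $k\in D\setminus\{1\}$ and $h\in F$, and then $gc-c$ has infinite support by \eqref{e:cocycle}. Thus $gc-c$ is never an odd change.
\end{proof}

\subsection{The labelling gives the required pair of trees}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $c$ from Proposition~\ref{p:labelling}, fix an odd change $\delta$, and put
\[
T=T(c)\qquad\text{and}\qquad S=T(c+\delta).
\]
These are infinite trees of maximum degree three. By Proposition~\ref{p:rigid}, an embedding in either direction would give some $g\in\Gamma$ with $gc=c+\delta$, contrary to \ref{i:odd}.

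By \ref{i:same}, the tree $T(c+\sigma)$ is isomorphic to $T$ for every even change $\sigma$, and to $S$ for every odd one. Given a vertex $v$ of $T$, choose a link containing it, and replace this link with the one provided by Lemma~\ref{l:flip}. The result is a tree $T(c+\sigma)$ with $\sigma$ odd. Extending the isomorphism from that lemma by the identity gives $T-v\cong T(c+\sigma)-v$. So every card of $T$ is isomorphic to a card of $S$. The same replacement in $S$ gives a tree $T(c+\sigma)$ with $\sigma$ even, so every card of $S$ is isomorphic to a card of $T$.

Finally we compare multiplicities. By \ref{i:same} with $\sigma=\tau$, each of the labellings $c$ and $c+\delta$ is fixed by an element of infinite order. As $\Gamma$ acts freely on $E$, each of $T$ and $S$ thus has an automorphism under which all links have infinite orbits. Every vertex lies in at least one and at most three links, so its orbit is infinite too. Hence each isomorphism type of card arises from exactly $\aleph_0$ vertices of $T$ and from exactly $\aleph_0$ vertices of $S$. Matching these vertices type by type shows that $T$ and $S$ are hypomorphic.
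\end{proof}

\section{The same trees are edge-hypomorphic}\label{s:edges}

In the three cases of the proof of Lemma~\ref{l:flip}, the same paths $Q$ and the same maps give isomorphisms
\[
L(P)-pq\to L(Q)-ps,\qquad L(P)-qr\to L(Q)-qs,\qquad L(P)-ii'\to L(Q)-ii'
\]
which fix both terminals. Up to reading $P$ backwards, this covers every edge of $L(P)$. The last two paragraphs of the proof of Theorem~\ref{t:main} therefore apply with edges in place of vertices, and show that $T$ and $S$ are edge-hypomorphic.

\end{document}
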